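\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}

\title{Sharp Sparsity Thresholds for Gaussian Process Regression\\ with Compactly Supported Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian process regression is often accelerated by computing with a compactly supported kernel, as in covariance tapering. The kernel matrix is then sparse only if the support shrinks as data accumulate. This paper determines how fast it can shrink while predictions and posterior variances remain asymptotically as good as those of the true Mat\'ern model of smoothness $\nu$. For $n$ quasi-uniform noise-free observations in dimension $d$, a taper of fixed smoothness $\tau>\nu$ has its threshold at $n^{\nu/\tau}$ nonzero entries per row. We construct tapers that lower the threshold to $\log^d n$ in the interior of the domain and to $\log^{2d}n$ up to the boundary, and we prove that on the cube no stationary kernel improves either order. A nonstationary kernel removes the logarithms. The upper bounds follow from one theorem, which covers arbitrary designs, observation noise, and a misspecified lengthscale.
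\end{abstract}

\section{Introduction}

Gaussian process (GP) regression, or \emph{kriging}, predicts a function from $n$ scattered observations and attaches a variance to each prediction \cite{stein99,wendland}. Exact computation requires the factorization of a dense $n\times n$ matrix. A standard remedy is to compute with a kernel that vanishes beyond some distance $r$, called its \emph{range}. Covariance tapering \cite{fgn,ksn}, compactly supported radial basis functions \cite{wendland}, and wavelet kernels \cite{sy} all follow this idea.

Sanz-Alonso and Yang \cite{sy} call such a change of kernel \emph{computational misspecification}, in contrast to the \emph{epistemic misspecification} caused by unknown parameters. They ask how the complexity of an approximate kernel should scale with $n$. For compactly supported kernels, sparsity is governed by the range: if $r$ is fixed while the observations fill a bounded domain, then a fixed proportion of the matrix entries are nonzero. The classical optimality theorem for tapering \cite{fgn} concerns this case. So does the analysis of wavelet kernels in \cite{sy}, whose coarsest level has fixed support. When $r\to0$, the tapered and true kernels no longer define uniformly equivalent norms, and both arguments break down.

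This paper determines how fast the range can shrink. Let $h$ be the fill distance of the design, and let the truth be a Mat\'ern process of smoothness $\nu$ observed without noise. We ask that both the true mean squared error and the reported variance be asymptotic to the optimal mean squared error, uniformly over prediction points. For a taper of fixed smoothness $\tau>\nu$, this holds if and only if $r/h^{1-\nu/\tau}\to\infty$. For the best stationary kernel, the critical range is $h\log(1/h)$ in the interior of a cube and $h\log^2(1/h)$ on the whole cube. An explicit isotropic taper attains both orders, and below them every stationary kernel loses even the optimal rate of convergence on some quasi-uniform design. Without stationarity, the critical range is $h$.

\subsection{Comparison to related work}
Kriging with a fixed misspecified spectral density is asymptotically optimal if its ratio to the true density is suitably bounded and converges at high frequencies \cite{stein93}; see \cite{kb} for a characterization and \cite{py} for sequences of kernels under a contiguity condition. Stein's theory has been applied to tapers of fixed range \cite{fgn,stein13} and to generalized Wendland kernels \cite{bffp}. Tapered likelihoods are analyzed in \cite{ksn,dzm} for a fixed range and in \cite{wl} for a slowly shrinking one. For noisy data, \cite{xiang} bounds the integrated error of generalized Wendland kernels with shrinking support on quasi-uniform designs, and \cite{kassi} obtains posterior contraction rates for banded kernel matrices. We are not aware of earlier results that give asymptotically optimal kriging with polylogarithmically many covariance entries per row, or of matching lower bounds over all stationary kernels. For sparse factors of the \emph{precision} matrix, polylogarithmic guarantees are known under boundary conditioning \cite{kang}.

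In approximation theory, it is well known that interpolation with a fixed radial function scaled to range $r\asymp h$ generally fails to converge. Multilevel schemes avoid this by solving a sequence of problems \cite{wendland10}. In quasi-interpolation with Gaussians, a logarithmic dilation restores convergence \cite{bl,ms}. Our proofs also build on polynomial norming inequalities \cite{mn,rz}, the commutator method of Combes and Thomas \cite{ct}, cutoff functions obtained by repeated convolution \cite[Section 1.3]{hormander}, and the logarithmic integral \cite{koosis}. The boundary obstruction is related to the instability of rapidly convergent approximation from equispaced samples \cite{ptk}.

\subsection{Outline}
Section \ref{sec:background} sets up the problem. Section \ref{sec:framework} proves a general optimality theorem for sequences of misspecified kernels. Section \ref{sec:examples} applies it to compactly supported kernels and establishes the lower bounds. Section \ref{sec:conclusions} concludes, and the Appendix contains two standard estimates.

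\subsection{Notation}
The constants $c,C>0$, and those implicit in $\lesssim,\gtrsim,\asymp$, do not depend on $n$, the design, or the prediction point. Dependence of other quantities on $n$ is usually suppressed. We write $\wedge,\vee$ for minimum and maximum, $B(z,\rho)$ for a closed ball, and $|\nabla^j g|$ for the Euclidean norm of the tensor of $j$-th derivatives. Fourier transforms are normalized by $g(x)=\int e^{\ii\omega\cdot x}\widehat g(\omega)\,d\omega$.

\section{Preliminaries}\label{sec:background}

\subsection{Problem formulation}
We write $\|\cdot\|_\Psi$ for the reproducing kernel Hilbert space norm of a kernel $\Psi$. For a finitely supported signed measure $\mu$, let $|\mu|_\Psi^2:=\iint\Psi(y,z)\,d\mu(y)d\mu(z)$ and $\widehat\mu(\omega):=\int e^{\ii\omega\cdot y}d\mu(y)$. A stationary kernel $\Psi(y,z)=\Psi(y-z)$ and its spectral density $\psi=\widehat\Psi$ are denoted by matching upper and lower case letters, so that
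\[
\|g\|_\Psi^2=\int|\widehat g|^2/\psi,\qquad |\mu|_\Psi^2=\int|\widehat\mu|^2\psi .
\]
Fix $\nu>0$ and put $s:=\nu+d/2$ and $m:=\lfloor s\rfloor+1$. The Mat\'ern kernel $\Phi_\kappa$ with inverse lengthscale $\kappa>0$ has spectral density $\varphi_\kappa(\omega)=(\kappa^2+|\omega|^2)^{-s}$. The true kernel is $\Phi:=\Phi_{\kappa_0}$, with density $\varphi$. An unknown variance and a rougher truth are considered in Subsection \ref{sec:epistemic}.

Let $f\sim\mathcal{GP}(0,\Phi)$ be observed at distinct points $X=\{x_1,\dots,x_n\}\subset\Omega$ with independent Gaussian noise of variance $\lambda\ge0$, giving data $Y\in\R^n$. Kriging with a strictly positive definite kernel $\Psi$ predicts $f(x)$ by $w^TY$, where
\[
w:=(K_\Psi+\lambda I)^{-1}\bigl(\Psi(x,x_i)\bigr)_{i\le n},\qquad K_\Psi:=[\Psi(x_i,x_j)]_{ij}.
\]
When $\lambda=0$ we denote this interpolant by $\I_{\Psi,X}f(x)$. With $\mu_x:=\delta_x-\sum_iw_i\delta_{x_i}$, the \emph{reported variance} and the \emph{true mean squared error} are
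\[
P_\Psi(x):=|\mu_x|_\Psi^2+\lambda|w|^2,\qquad E_\Psi(x):=|\mu_x|_\Phi^2+\lambda|w|^2 .
\]
The kriging weights minimize the first expression, so $E_\Psi\ge P_\Phi$. For $\lambda=0$, $E_\Psi(x)^{1/2}$ is also the worst-case error at $x$ over deterministic functions in the Sobolev ball $\{\|f\|_\Phi\le1\}\subset H^s(\R^d)$. We will use the standard dual formula
\begin{equation}\label{eq:dual}
P_\Psi(x)=\sup\bigl\{g(x)^2:\|g\|_{\Psi,\lambda}\le1\bigr\},\qquad \|g\|_{\Psi,\lambda}^2:=\|g\|_\Psi^2+\lambda^{-1}\|g\|_X^2,
\end{equation}
where $\|g\|_X^2:=\sum_{y\in X}g(y)^2$. If $\lambda=0$, the last term stands for the constraint $g|_X=0$.

The design, the noise variance, and the kernel $\Psi$ may all depend on $n$. We say that $\Psi$ is \emph{asymptotically exact} on $U\subset\Omega$ if
\[
\frac{E_\Psi(x)}{P_\Phi(x)}\to1\quad\text{and}\quad\frac{P_\Psi(x)}{P_\Phi(x)}\to1\qquad\text{uniformly in }x\in U,
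\]
with $0/0:=1$. It is \emph{rate optimal} on $U$ if, for large $n$, both ratios are uniformly bounded away from zero and infinity. Table \ref{table} summarizes our results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Setting & Critical range & Entries per row & Section\\ \hline\hline
Fixed taper of smoothness $\tau$ & $h^{1-\nu/\tau}$ & $n^{\nu/\tau}$ & \ref{sec:fixed}\\
Best stationary kernel, interior & $h\log(1/h)$ & $\log^dn$ & \ref{sec:optimal}\\
Best stationary kernel, whole cube & $h\log^2(1/h)$ & $\log^{2d}n$ & \ref{sec:optimal}\\
Best nonstationary kernel & $h$ & $1$ & \ref{sec:spline}\\ \hline
\end{tabular}
\caption{Thresholds for $\lambda=0$ and $\Omega=[0,1]^d$. Asymptotic exactness is achieved for all designs by ranges of larger order than the critical one, and cannot be by ranges of smaller order. The third column refers to quasi-uniform designs.}
\label{table}
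\end{table}

\subsection{Experimental region and design points}
\begin{assumption}\label{assp:Omega}
The set $\Omega\subset\R^d$ is the closure of a bounded Lipschitz domain. There are $\vartheta\in(0,\pi/2)$ and $\rho_0>0$ such that every $z\in\Omega$ is the vertex of a cone $\{y\in B(z,\rho_0):e\cdot(y-z)\ge|y-z|\cos\vartheta\}\subset\Omega$ with unit axis $e=e(z)$.
\end{assumption}
The fill distance, the separation radius, and the \emph{resolution} of the data are
\[
h:=\max_{x\in\Omega}\operatorname{dist}(x,X),\qquad q:=\tfrac12\min_{i\ne j}|x_i-x_j|,\qquad \ell:=h\vee(\lambda h^d)^{1/(2s)} .
\]
We assume throughout that $\ell\to0$. Designs with $h\lesssim q$ are \emph{quasi-uniform}. For them $h\asymp n^{-1/d}$, and a kernel of range $r\ge h$ has $O((r/h)^d)$ nonzero entries per row. Our upper bounds do not require quasi-uniformity.

For $s_0>d/2$ and small $h$, every $u\in H^{s_0}(\R^d)$ that vanishes on $X$ satisfies \cite{alt}
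\begin{equation}\label{eq:zeros}
\|u\|_{L^\infty(\Omega)}\lesssim h^{s_0-d/2}\|u\|_{H^{s_0}(\R^d)}.
\end{equation}
In particular, $P_\Phi\lesssim h^{2\nu}$ on $\Omega$ when $\lambda=0$.

\section{Unified theoretical framework}\label{sec:framework}

\subsection{Main result}
We describe a sequence of stationary kernels by three parameters: a length $r$, a frequency $b$ above which the spectral density is nearly correct, and an order $k$ that limits its excess below $b$.

\begin{assumption}\label{assp:psi}
There are a constant $A\ge1$ and sequences $r\in(0,1]$, $b\ge1/r$, and integers $1\le k\le Ab$ such that:
\begin{enumerate}
\item[(A1)] $\psi(\omega)\le A|\omega|^{-2s}\bigl(1+(b/|\omega|)^{2k}\bigr)$ for all $\omega\neq0$.
\item[(A2)] $\psi(\omega)\ge A^{-1}r^d$ for $|\omega|\le1/r$, $\psi(\omega)\ge A^{-1}|\omega|^{-2s}$ for $|\omega|\ge1/r$, and $|\nabla^j\psi|\le Ar^j\psi$ for $1\le j\le d$.
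\item[(A3)] $|\omega|^{2s}\psi(\omega)\to1$ as $|\omega|/b\to\infty$, uniformly in $n$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{assp:Omega} and \ref{assp:psi} hold.

\smallskip
{\sc Part I.} If $kb\ell\to0$, then $\Psi$ is asymptotically exact on $\Omega$. There is $c>0$ such that it is rate optimal on $\Omega$ whenever $kb\ell\le c$.

\smallskip
{\sc Part II.} Let $U$ be a compact subset of the interior of $\Omega$. If $b\ell\to0$, then $\Psi$ is asymptotically exact on $U$. There is $c>0$ such that it is rate optimal on $U$ whenever $b\ell\le c$.
\end{theorem}

\begin{remark}
The ratio $\psi/\varphi$ need not be bounded above or below. For a tapered kernel, it is of order $r^d$ at the origin and of order $r^{-2\nu}$ at $|\omega|=1/r$. The norm equivalence constants on which the bounds of \cite{sy} depend therefore grow polynomially in $1/r$. We control the excess of $\psi$ in Lemma \ref{lemma:extension} and its deficit in Lemma \ref{lemma:local}. \hfill$\square$
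\end{remark}

\begin{remark}
The factor $k$ that separates the two parts comes from the difference between Markov's and Bernstein's inequalities for polynomials. Theorem \ref{thm:lower} shows that it cannot be removed. \hfill$\square$
\end{remark}

\subsection{Proof of the main result}
We begin with a weighted norming inequality whose constants do not depend on the polynomial degree. We use three classical facts about a polynomial $p$ of degree $D$:
\begin{itemize}
\item If a convex body $K$ contains a ball of radius $\rho$, then $\sup_K|\nabla p|\le 2D^2\rho^{-1}\sup_K|p|$ (Markov's inequality \cite{wilhelmsen}).
\item $|\nabla p(y)|\le D\rho^{-1}\sup_{B(y,\rho)}|p|$ (Bernstein's inequality on lines through $y$).
\item $\sup_{B(y,2\rho)}|p|\le4^D\sup_{B(y,\rho)}|p|$ (Chebyshev's growth bound on the same lines).
\end{itemize}

\begin{lemma}\label{lemma:norming}
For each integer $M\ge1$ there are $c_0\in(0,1)$ and $C$, depending only on $M$ and $\Omega$, with the following property. Let $N\ge1$ be an integer, $H>0$, $z\in\Omega$, and let $Z\subset\Omega$ be finite with fill distance at most $c_0H$. Suppose that either
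\[
\text{\rm(i) }\ \rho:=N^2H\le\rho_0,\qquad\text{or}\qquad\text{\rm(ii) }\ \rho:=NH\ \text{ and }\ B(z,\rho)\subset\Omega .
\]
Then every polynomial $p$ of degree at most $N$ satisfies
\[
\max_{0\le j\le M}\ \sup_{B(z,c_0H)}H^j|\nabla^jp|\le C\max_{y\in Z\cap B(z,\rho)}|p(y)|\,(1+|y-z|/H)^{-M}.
\]
\end{lemma}

\begin{proof}
The formula $F(\sin^2\alpha)=\sin^2(N\alpha)/(N^2\sin^2\alpha)$ defines a polynomial $F$ of degree $N-1$ with $F(0)=1$ and $0\le F(u)\le1\wedge(N^2u)^{-1}$ on $[0,1]$. In case (i), let $K\subset\Omega$ be the cone with vertex $z$, axis $e$, and radius $\rho$, and set $\eta(y):=F(e\cdot(y-z)/\rho)^M$. In case (ii), let $K:=B(z,\rho)$ and $\eta(y):=F(u)^M(1-u)^N$, where $u:=|y-z|^2/\rho^2$. In both cases $\deg\eta\lesssim N$, $\eta(z)=1$, and
\begin{equation}\label{eq:needle}
0\le\eta(y)\le1\wedge C(1+|y-z|/H)^{-M},\qquad y\in K.
\end{equation}
Assume $p\ne0$, and let $S:=\max_K|p\eta|$ be attained at $y^*$. We claim that, for small $c_0$,
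\begin{equation}\label{eq:S}
S\le2\max_{Z\cap K}|p\eta|.
\end{equation}

In case (i), $K$ is convex and contains a ball of radius $c\rho$, so Markov's inequality gives $|\nabla(p\eta)|\lesssim S/H$ on $K$. Contracting that ball towards $y^*$ yields a ball of radius $c_0H$ in $K$, within distance $Cc_0H$ of $y^*$. It contains a point of $Z$, and \eqref{eq:S} follows.

In case (ii), $|pF(u)^M|\le(4/3)^NS$ on $B(z,\rho/2)$. The growth bound gives $|p\eta|\le(C_1(1-u))^NS$ on $K$, with $C_1$ depending only on $M$. Hence $1-u\ge1/C_1$ at $y^*$, so $y^*$ is at distance at least $\rho/(2C_1)$ from $\partial K$. Bernstein's inequality gives $|\nabla(p\eta)|\lesssim S/H$ on $B(y^*,\rho/(4C_1))$, and \eqref{eq:S} follows again.

Now iterate Markov's inequality in case (i). In case (ii), iterate Bernstein's inequality on concentric balls whose radii decrease in steps of $\rho/|\alpha|$. Either way, for every multi-index $\alpha$,
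\[
|\partial^\alpha(p\eta)(z)|\le|\alpha|!\,(C/H)^{|\alpha|}S,\qquad|\partial^\alpha\eta(z)|\le|\alpha|!\,(C/H)^{|\alpha|}.
\]
Summing Taylor series, we get $|p\eta|\le2S$ and $|\eta-1|\le1/2$ on a complex polydisc of radius $cH$ about $z$. Thus $|p|\le4S$ there. After decreasing $c_0$, Cauchy's estimates together with \eqref{eq:needle} and \eqref{eq:S} give the result.
\end{proof}

The second lemma collects two standard estimates, proved in Appendix \ref{sec:appendix}. Given $H>0$, we write $u^*(z):=\sup_y|u(y)|(1+|y-z|/H)^{-d}$.

\begin{lemma}\label{lemma:standard}
{\rm(a)} For each $c_0\in(0,1)$ there is $C$ such that, if $Ch\le H\le\rho_0$ and $g:X\to\R$, then some $Z\subset X$ has fill distance at most $c_0H$ and satisfies $H^d\|g\|_Z^2\le Ch^d\|g\|_X^2$.

{\rm(b)} Let $s_1>d/2$ and let $Q$ range over the cells of the grid $H\Z^d$. Then
\[
\|u^*\|_{L^2}^2\lesssim H^d\sum_Q\sup_Q|u|^2\lesssim\int(1+H|\omega|)^{2s_1}|\widehat u(\omega)|^2d\omega ,
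\]
where the first inequality holds for every function $u$ and the second for $u\in H^{s_1}(\R^d)$.
\end{lemma}

The third lemma is the central step. If a function is small on the design, then its low-frequency part is small near $\Omega$, however large it may be elsewhere. Cutting that part off costs a constant factor, and averaging the cutoff over many scales brings the factor close to one.

\begin{lemma}\label{lemma:extension}
Let $b\ge1$ and $1\le k\le Ab$. Let $\psi,\psi'$ be spectral densities such that $\psi$ satisfies {\rm(A1)} and $\psi'\ge A^{-1}(b+|\omega|)^{-2s}$. Let either $V=\Omega$ and $a=kb$, or $V$ be a compact subset of the interior of $\Omega$ and $a=b$. There are $C_0,C$, depending only on $A,s,\Omega,V$, such that the following holds. Put $H_j:=C_02^j\ell$, let $J\ge1$ be an integer with $C_0aH_J\le1$, and let
\[
\gamma:=1\vee\sup_{|\omega|\ge1/H_J}\psi(\omega)/\psi'(\omega).
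\]
Then $\gamma\le C$, and for each $g$ with $\|g\|_{\Psi,\lambda}\le1$ there is $\tilde g$ such that
\[
\tilde g=g\ \text{ on }V,\qquad\|\tilde g\|_{\Psi'}\le\sqrt\gamma\,\|g\|_\Psi+CJ^{-1/2},\qquad\|\tilde g\|_{L^2}\le CH_J^s .
\]
\end{lemma}

\begin{proof}
We have $\gamma\le C$ because $1/H_J\ge b$. Fix $H\in\{H_1,\dots,H_J\}$ and write $g=g_0+g_1+g_2$ by restricting $\widehat g$ to $\{|\omega|\le b\}$, $\{b<|\omega|\le1/H\}$, and $\{|\omega|>1/H\}$. Put $N:=k+m$, and let $\rho:=N^2H$ if $V=\Omega$ and $\rho:=NH$ otherwise. In both cases $\rho\le(m+1)^2k/(C_0b)$. Since $k\le Ab$, for large $C_0$ the geometric hypothesis of Lemma \ref{lemma:norming} holds at every $z\in V$, and
\begin{equation}\label{eq:factorial}
\rho^k/k!\le(3\rho/k)^k\le b^{-k}.
\end{equation}
Take $c_0$ from Lemma \ref{lemma:norming} with $M=m+d$, take $Z$ from Lemma \ref{lemma:standard}(a), and define
\[
G:=H^mb^{-k}|\nabla^Ng_0|+H^m|\nabla^mg_1|+|g_2|+|g|\mathbf 1_Z .
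\]

\emph{Step 1: a pointwise bound.} Fix $z\in V$. Let $p$ be the sum of the Taylor polynomials at $z$ of $g_0$, of degree $N-1$, and of $g_1$, of degree $m-1$. By Taylor's theorem and \eqref{eq:factorial},
\begin{equation}\label{eq:taylor}
H^j|\nabla^j(g_0+g_1-p)(y)|\le2(1+|y-z|/H)^{m+d}\,G^*(z),\qquad y\in B(z,\rho),\quad 0\le j\le m.
\end{equation}
Since $p=g-g_2-(g_0+g_1-p)$, we get $|p(y)|\lesssim(1+|y-z|/H)^{m+d}G^*(z)$ for $y\in Z\cap B(z,\rho)$. Lemma \ref{lemma:norming} and \eqref{eq:taylor} now give
\begin{equation}\label{eq:pointwise}
H^j|\nabla^j(g_0+g_1)(y)|\lesssim G^*(z)\lesssim G^*(y),\qquad y\in B(z,c_0H),\quad 0\le j\le m.
\end{equation}

\emph{Step 2: the size of $G^*$.} Fix $s_1\in(d/2,s)$ and put $\zeta(t):=t^{2(m-s)}\wedge t^{-2(s-s_1)}$. We apply Lemma \ref{lemma:standard}(b) to each term of $G$, componentwise for the tensors, and then use (A1):
\begin{align*}
\|G^*\|_{L^2}^2&\lesssim\int_{|\omega|\le1/H}(H|\omega|)^{2m}\Bigl(1\wedge\frac{|\omega|}b\Bigr)^{2k}|\widehat g|^2+\int_{|\omega|>1/H}(H|\omega|)^{2s_1}|\widehat g|^2+h^d\|g\|_X^2\\
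&\lesssim H^{2s}\int\zeta(H|\omega|)\frac{|\widehat g|^2}{\psi}+\ell^{2s}.
\end{align*}
In the last term we used $h^d\|g\|_X^2\le\lambda h^d\le\ell^{2s}$.

\emph{Step 3: cutting off and averaging.} Let $\chi$ be smooth, equal to one on $V$, supported within distance $c_0H$ of $V$, and such that $|\nabla^j\chi|\lesssim H^{-j}$ for $j\le m$. Set $u_H:=g_2$ and $v_H:=\chi(g_0+g_1)$, so that $g=u_H+v_H$ on $V$. By \eqref{eq:pointwise}, Step 2, and $b\le1/H$,
\[
\|v_H\|_{\Psi'}^2+H^{-2s}\|v_H\|_{L^2}^2\lesssim H^{-2s}\int(1+H|\omega|)^{2m}|\widehat v_H|^2\lesssim\int\zeta(H|\omega|)\frac{|\widehat g|^2}{\psi}+\Bigl(\frac\ell H\Bigr)^{2s}.
\]
As $\sum_j\zeta(H_j|\omega|)\lesssim1$, we obtain $\sum_{j=1}^J\|v_{H_j}\|_{\Psi'}^2\lesssim1$ and $\|v_H\|_{L^2}\lesssim H^s$. Also $\|u_H\|_{\Psi'}\le\sqrt\gamma\|g\|_\Psi$, and $\|u_H\|_{L^2}\lesssim H^s$ by (A1). The function $\tilde g:=J^{-1}\sum_{j=1}^J(u_{H_j}+v_{H_j})$ has the required properties, by the Cauchy--Schwarz inequality.
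\end{proof}

We next turn this into a comparison of variances.

\begin{lemma}\label{lemma:compare}
Let $b\ge1$ and $1\le k\le Ab$. The following statements hold uniformly in $x$.
\begin{enumerate}
\item[(a)] Suppose {\rm(A1)} and {\rm(A3)}. Then $P_\Psi\le(1+o(1))P_\Phi$ on $\Omega$ if $kb\ell\to0$. The same holds on any compact subset $U$ of the interior of $\Omega$ if $b\ell\to0$.
\item[(b)] Suppose that $\psi\gtrsim(b+|\omega|)^{-2s}$, and that $|\omega|^{2s}\psi(\omega)\ge1-o(1)$ as $|\omega|/b\to\infty$, uniformly in $n$. If $b\ell\to0$, then $P_\Phi\le(1+o(1))P_\Psi$ on $\Omega$.
\item[(c)] Let $\psi$ be as in {\rm(b)}, and let $b'\ge b$ satisfy $b'\ell\to0$. If $x\in\Omega$ and $\mu=\delta_x-\sum_iw_i\delta_{x_i}$, with arbitrary weights, satisfies $|\mu|_\Psi^2+\lambda|w|^2\le(1+o(1))P_\Phi(x)$, then
\[
\int_{|\omega|\le b'}|\widehat\mu|^2\psi=o(P_\Phi(x)).
\]
\end{enumerate}
If in {\rm(a)} or {\rm(b)} the product $kb\ell$ or $b\ell$ is only bounded by a sufficiently small constant, the conclusion holds with a constant in place of $1+o(1)$.
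\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lemma:extension} with $\psi'=\varphi$, letting $J\to\infty$ so slowly that $aH_J\to0$. Then $\gamma\to1$ by (A3). If $V=\Omega$, then $\tilde g=g$ on $X$, so $\|\tilde g\|_{\Phi,\lambda}\le1+o(1)$ and \eqref{eq:dual} gives the claim.

For the interior statement, fix a smooth $0\le\chi\le1$ that equals one on $U$ and has compact support $V$ in the interior of $\Omega$. The commutator of $\chi$ and $(\kappa_0^2-\Delta)^{s/2}$ has order $s-1$, so
\[
\|\chi g\|_\Phi=\|\chi\tilde g\|_\Phi\le\|\tilde g\|_\Phi+C\|\tilde g\|_{H^{s-1}}.
\]
The last term tends to zero by interpolation, since $\tilde g$ is bounded in $H^s$ and tends to zero in $L^2$. As $\|\chi g\|_X\le\|g\|_X$, we may use $\chi g$ in \eqref{eq:dual}.

(b) Argue as in the first case of (a), with $k=1$ and the pair $(\varphi,\psi)$ in place of $(\psi,\psi')$. The versions of (a) and (b) with a constant follow by taking $J=1$.

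(c) Let $\psi'$ equal $\psi/2$ on $\{|\omega|\le b'\}$ and $\psi$ elsewhere. It satisfies the hypotheses of (b) with $b'$ in place of $b$. Hence
\[
(1-o(1))P_\Phi(x)\le P_{\Psi'}(x)\le|\mu|_\Psi^2+\lambda|w|^2-\frac12\int_{|\omega|\le b'}|\widehat\mu|^2\psi.\qedhere
\]
\end{proof}

It remains to treat the frequencies below $1/r$, where $\psi$ may be much smaller than $\varphi$. The last lemma shows that $\mu_x$ is localized at scale $r$ for every design, so that $\widehat\mu_x$ cannot concentrate near the origin.

\begin{lemma}\label{lemma:local}
Under {\rm(A2)}, for every finite design, every $\lambda\ge0$, and every $x$,
\[
\sup_{|\omega|\le1/r}|\widehat\mu_x(\omega)|^2\lesssim P_\Psi(x)^{1/2}\Bigl(\int_{|\omega|\le1/r}|\widehat\mu_x|^2\psi\Bigr)^{1/2},\qquad E_\Psi(x)\lesssim P_\Psi(x).
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$, write $\mu=\mu_x$, and let $t(y):=v\cdot y$ for a unit vector $v$. The kriging equations state that $\int\Psi(x_i-z)\,d\mu(z)=\lambda w_i$. Therefore, for $1\le j\le d$,
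\[
\iint t(y)^{2j}\Psi(y-z)\,d\mu(y)d\mu(z)=-\lambda\sum_it(x_i)^{2j}w_i^2\le0 .
\]
Expand $t(y)^{2j}=\sum_{l=0}^j\binom jl t(y)^jt(z)^lt(y-z)^{j-l}$. The term $l=j$ contributes $|t^j\mu|_\Psi^2$. The Fourier transform of $t^{j-l}\Psi$ has modulus $|\partial_v^{j-l}\psi|\le Ar^{j-l}\psi$, so the Cauchy--Schwarz inequality gives
\[
|t^j\mu|_\Psi^2\le A\sum_{l<j}\binom jlr^{j-l}\,|t^j\mu|_\Psi\,|t^l\mu|_\Psi .
\]
By induction, $\int|\partial_v^j\widehat\mu|^2\psi=|t^j\mu|_\Psi^2\lesssim r^{2j}P_\Psi(x)$ for $0\le j\le d$ and all $v$.

Let $F(\xi):=\widehat\mu(\xi/r)$ on the unit ball. Directional derivatives of order $j$ span all derivatives of order $j$, and $\psi\ge r^d/A$ on $\{|\omega|\le1/r\}$. Thus
\[
\|F\|_{H^d}^2\lesssim P_\Psi(x),\qquad\|F\|_{L^2}^2\lesssim\int_{|\omega|\le1/r}|\widehat\mu|^2\psi .
\]
The Gagliardo--Nirenberg inequality $\|F\|_{L^\infty}^2\lesssim\|F\|_{H^d}\|F\|_{L^2}$ gives the first claim. The second follows because $\varphi$ is integrable and $\varphi\le A\psi$ on $\{|\omega|\ge1/r\}$.
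\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove both parts together, setting $U=\Omega$ in Part I. By (A2), $\psi\ge A^{-1}(b+|\omega|)^{-2s}$. Lemma \ref{lemma:compare}(a,b) therefore gives $P_\Psi/P_\Phi\to1$ uniformly on $U$. Choose $b'$ with $b'/b\to\infty$ and $b'\ell\to0$. Splitting $\int|\widehat\mu_x|^2\varphi$ at $|\omega|=1/r$ and $|\omega|=b'$, and using (A2) and (A3), we find
\[
P_\Phi(x)\le E_\Psi(x)\le\Phi(0)\sup_{|\omega|\le1/r}|\widehat\mu_x|^2+A\int_{|\omega|\le b'}|\widehat\mu_x|^2\psi+(1+o(1))P_\Psi(x).
\]
The second term is $o(P_\Phi(x))$ by Lemma \ref{lemma:compare}(c), and then so is the first by Lemma \ref{lemma:local}. This proves asymptotic exactness. Under the weaker hypotheses, Lemmas \ref{lemma:compare} and \ref{lemma:local} give $P_\Phi\le E_\Psi\lesssim P_\Psi\lesssim P_\Phi$ on $U$.
\end{proof}

\section{Sparsity thresholds}\label{sec:examples}

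\subsection{Tapers of fixed smoothness}\label{sec:fixed}

\subsubsection{Background}
A \emph{taper} is a continuous positive definite function $T$, supported in the unit ball, with $T(0)=1$. Its spectral density $t$ is a probability density. Fix any $\kappa>0$, which need not equal $\kappa_0$. For $r\in(0,1]$, the tapered kernel and its spectral density are
\begin{equation}\label{eq:tapered}
\Psi(x):=\Phi_\kappa(x)\,T(x/r),\qquad\psi(\omega)=\int\varphi_\kappa(u)\,r^dt\bigl(r(\omega-u)\bigr)du=\int\varphi_\kappa(\omega-\xi/r)\,t(\xi)\,d\xi .
\end{equation}
We say that $T$ has \emph{smoothness} $\tau$ if $t(\xi)\asymp(1+|\xi|)^{-2\tau-d}$. The $C^{2j}$ Wendland function, $j\ge1$, has smoothness $j+\frac12$ \cite[Theorem 10.35]{wendland}. A taper of smoothness $\tau$ satisfies $|\nabla^jt|\lesssim t$ for each $j$, because $t=t*\widehat\chi$ for any $\chi\in C_c^\infty$ equal to one on the unit ball.

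\subsubsection{Error analysis}
The next lemma allows the taper to depend on $n$, as will be needed in Subsection \ref{sec:optimal}.

\begin{lemma}\label{lemma:taper}
Suppose that, uniformly in $n$, $t\gtrsim1$ on $B(0,2)$, $t\lesssim(1+|\xi|)^{-2s}$, and
\[
|\nabla^jt|\lesssim t+r^{2\nu}(1+|\xi|)^{-2s},\qquad1\le j\le d.
\]
Then the kernel \eqref{eq:tapered} satisfies {\rm(A2)}. Moreover, let $\psi_{\rm M}$ and $\psi_{\rm T}$ be the contributions of $\{|u|\ge|\omega|/2\}$ and $\{|u|<|\omega|/2\}$ to $\psi(\omega)$. Then
\[
\psi_{\rm M}(\omega)\lesssim|\omega|^{-2s},\qquad\psi_{\rm T}(\omega)\lesssim r^d\sup_{|\xi|\ge r|\omega|/2}t(\xi),
\]
and $|\omega|^{2s}\psi_{\rm M}(\omega)\to1$ as $r|\omega|\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
Restricting the two integrals in \eqref{eq:tapered} to $|u|\le1$ and to $|\xi|\le2$ gives $\psi\gtrsim r^d$ on $B(0,1/r)$ and $\psi\gtrsim(r^{-1}+|\omega|)^{-2s}$ everywhere. Differentiating the first integral gives
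\[
r^{-j}|\nabla^j\psi(\omega)|\lesssim\psi(\omega)+\int\varphi_\kappa(u)(r^{-1}+|\omega-u|)^{-2s}du .
\]
Both factors in the last integrand have bounded integrals. According to whether $|u|$ exceeds $(r^{-1}+|\omega|)/2$, one of them is $\lesssim(r^{-1}+|\omega|)^{-2s}\lesssim\psi(\omega)$. This proves (A2).

The two upper bounds are immediate from \eqref{eq:tapered}. For the limit, note that $|\omega|^{2s}\varphi_\kappa(\omega-\xi/r)\le4^s$ on the region defining $\psi_{\rm M}$. As $r|\omega|\to\infty$, this quantity tends to one uniformly on $\{|\xi|^2\le r|\omega|\}$, and the $t$-mass of that set tends to one.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $T$ be a fixed taper of smoothness $\tau>\nu$, and let $\Psi$ be given by \eqref{eq:tapered}. If
\begin{equation}\label{eq:fixed}
r/\ell^{\,1-\nu/\tau}\to\infty,
\end{equation}
then $\Psi$ is asymptotically exact on $\Omega$. When $\lambda=0$, condition \eqref{eq:fixed} is also necessary, for every sequence of designs.
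\end{theorem}

\begin{proof}
Put $b:=r^{-\tau/(\tau-\nu)}$. Lemma \ref{lemma:taper} gives $\psi_{\rm T}(\omega)\lesssim|\omega|^{-2s}(b/|\omega|)^{2(\tau-\nu)}$, so Assumption \ref{assp:psi} holds with $k=\lceil\tau-\nu\rceil$. Condition \eqref{eq:fixed} says that $b\ell\to0$, and Theorem \ref{thm:main} Part I applies.

Conversely, let $\lambda=0$ and suppose that $r\lesssim h^{1-\nu/\tau}$ along a subsequence. Take $x\in\Omega$ at distance $h$ from $X$. Let $\psi'$ be half the contribution of $\{|u|\le1\}$ to \eqref{eq:tapered}, and let $\psi'':=\psi-\psi'$. Since the variance is a minimum over weights, $P_\Psi\ge P_{\Psi'}+P_{\Psi''}$. We have $\psi'\gtrsim r^d(1+r|\omega|)^{-2\tau-d}$. Using in \eqref{eq:dual} a smooth bump of radius $h\wedge r$ centered at $x$, we get
\[
P_{\Psi'}(x)\gtrsim\bigl(1\wedge(h/r)\bigr)^{2\tau}\gtrsim h^{2\nu}\gtrsim P_\Phi(x).
\]
If $r/h$ is bounded along a further subsequence, then $P_\Psi(x)/P_\Phi(x)\to\infty$ along it. Otherwise $r/h\to\infty$. Now $\psi''\ge\psi/2$ everywhere and $\psi''\ge\psi_{\rm M}$ for $|\omega|>2$, so Lemma \ref{lemma:compare}(b) with $b=1/r$ gives $P_{\Psi''}\ge(1-o(1))P_\Phi$. Hence $\liminf P_\Psi(x)/P_\Phi(x)>1$ along the subsequence.
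\end{proof}

\subsection{Optimal stationary kernels}\label{sec:optimal}

\subsubsection{Background}
Theorem \ref{thm:fixed} suggests letting the smoothness of the taper grow as its range shrinks. Fix an isotropic taper $T_0$ of smoothness $\tau>\nu$ supported in $B(0,1/2)$. Let $V_1,\dots,V_{2k}$ be independent and uniform on $B(0,1/4)$, and define
\begin{equation}\label{eq:opttaper}
T(x):=\frac1{Z_k}\,\mathbb E\,T_0\Bigl(x-\frac1k\sum_{i=1}^{2k}V_i\Bigr),\qquad k:=d+\lceil\nu\log_2(1/r)\rceil,
\end{equation}
with $Z_k$ chosen so that $T(0)=1$. If $\Theta$ is the characteristic function of $V_1$, which is real, then $t(\xi)=Z_k^{-1}t_0(\xi)\Theta(\xi/k)^{2k}\ge0$. Thus $T$ is an isotropic taper.

\subsubsection{Error analysis: upper bounds}
\begin{theorem}\label{thm:upper}
Let $\Psi$ be given by \eqref{eq:tapered} and \eqref{eq:opttaper}.
\begin{enumerate}
\item[(a)] On any compact subset of the interior of $\Omega$, $\Psi$ is rate optimal if $r\ge C\ell\log(1/\ell)$ for a sufficiently large $C$, and asymptotically exact if $r/(\ell\log(1/\ell))\to\infty$.
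\item[(b)] On $\Omega$, $\Psi$ is rate optimal if $r\ge C\ell\log^2(1/\ell)$ for a sufficiently large $C$, and asymptotically exact if $r/(\ell\log^2(1/\ell))\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Theta(\xi)\ge1-|\xi|^2/32$, we have $\Theta(\xi/k)^{2k}\ge3/4$ for $|\xi|\le2$. Hence $Z_k\asymp1$, $t\lesssim t_0$, and $t\gtrsim1$ on $B(0,2)$. The derivatives of $\Theta$ are bounded, so for $j\le d$,
\[
\bigl|\nabla^j[\Theta(\xi/k)^{2k}]\bigr|\lesssim|\Theta(\xi/k)|^{2k-j}\le2^j\bigl(\Theta(\xi/k)^{2k}+4^{-k}\bigr).
\]
The last step distinguishes whether $|\Theta(\xi/k)|\ge1/2$. As $4^{-k}\le r^{2\nu}$, Lemma \ref{lemma:taper} applies.

Choose $C_1\ge1$ such that $|\Theta(\xi)|\le1/2$ for $|\xi|\ge C_1$, and put $b:=4C_1k/r$. For $|\omega|\ge b/2$,
\[
\psi_{\rm T}(\omega)\lesssim r^d4^{-k}(r|\omega|)^{-2\tau-d}\le|\omega|^{-2s}(r|\omega|)^{-2(\tau-\nu)} .
\]
For $|\omega|\le b/2$,
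\[
\psi_{\rm T}(\omega)\lesssim r^d(r|\omega|)^{-2s}\le4^k|\omega|^{-2s}\le|\omega|^{-2s}(b/|\omega|)^{2k}.
\]
Thus Assumption \ref{assp:psi} holds, with $A$ independent of the sequence $r$. For $r\ge\ell$ we have $k\lesssim\log(1/\ell)$, so $b\ell\lesssim\ell\log(1/\ell)/r$ and $kb\ell\lesssim\ell\log^2(1/\ell)/r$. Parts II and I of Theorem \ref{thm:main} give (a) and (b).
\end{proof}

\subsubsection{Error analysis: lower bounds}
We now show that both orders are optimal among all stationary kernels, whether or not they arise from tapering. Let $\Omega=[0,1]^d$, $U=[\frac14,\frac34]^d$, and $\lambda=0$. Here $h>0$ is a parameter, and $\mathcal X_h$ is the class of designs with fill distance at most $h$ and separation radius at least $h/(8\pi d)$.

\begin{theorem}\label{thm:lower}
There are $c,C,h_0>0$, depending only on $d,\nu,\kappa_0$, with the following property. Let $h\le h_0$, $L:=\log(1/h)$, and $h\le r\le hL^2$. Let $\Psi\ne0$ be any continuous positive definite function supported in $B(0,r)$. Then
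\begin{align}
\sup_{X\in\mathcal X_h}\|1-\I_{\Psi,X}1\|_{L^\infty(U)}&\ge e^{-Cr/h},\label{eq:lowerint}\\
\sup_{X\in\mathcal X_h}\ \sup_{x\in\Omega}E_\Psi(x)&\ge c\,h^{2\nu}\exp\Bigl(c\Bigl(L\wedge\frac{hL^2}r\Bigr)\Bigr).\label{eq:lowerbdry}
\end{align}
\end{theorem}

Testing $\mu_x$ against a fixed smooth function equal to one on $\Omega$ gives
\begin{equation}\label{eq:const}
|1-\I_{\Psi,X}1(x)|^2\lesssim E_\Psi(x).
\end{equation}
Hence any algebraic rate of convergence on $U$, uniformly over $\mathcal X_h$, requires $r\gtrsim hL$. The optimal rate $E_\Psi\lesssim h^{2\nu}$ on $\Omega$ requires $r\gtrsim hL^2$.

\begin{proof}
Normalize $\Psi(0)=\int\psi=1$. The density $\psi$ is entire and positive almost everywhere, so $\Psi$ is strictly positive definite. Let $\varepsilon$ be the left side of \eqref{eq:lowerint}, and put $\beta:=2\pi d/h$ and $\varepsilon':=\int_{|\omega|>\beta}\psi$.

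\emph{Step 1: reproducing constants forces spectral concentration.} We show that
\begin{equation}\label{eq:alias}
\varepsilon'\lesssim(r/h)^d\varepsilon .
\end{equation}
For this step only, place the origin at the center of the cube. Let $\Lambda:=(2\pi/\alpha)O\Z^d$, with $\alpha\in[\beta,2\beta]$ and $O$ orthogonal. Then $X:=\Lambda\cap\Omega\in\mathcal X_h$. Every translate $g=\Psi(\cdot-p')$ with $p'\in\Lambda$ satisfies
\[
\sum_{p\in\Lambda}\Psi(p)\,g(y-p)=\sum_{p\in\Lambda}\Psi(y-p)\,g(p),
\]
by a shift of the summation index. By linearity, so does $g=\I_{\Psi,X}1$. For $y$ in the central cell of $\Lambda$, only points $p\in X$ contribute on the right, and there $g(p)=1$. Therefore
\[
\sum_{p\in\Lambda}\Psi(p)-\sum_{p\in\Lambda}\Psi(y-p)=\sum_{p\in\Lambda}\Psi(p)\bigl(1-g(y-p)\bigr)\lesssim(r/h)^d\varepsilon .
\]
The periodization of $\Psi$ is continuous with nonnegative Fourier coefficients, so Poisson summation applies. Averaging over $y$ gives $\alpha^d\sum_{j\in\Z^d\setminus\{0\}}\psi(\alpha Oj)\lesssim(r/h)^d\varepsilon$. Now average over $O$ and $\alpha$. If $\bar\psi(v)$ is the mean of $\psi$ on the sphere of radius $v$, we obtain
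\[
(r/h)^d\varepsilon\gtrsim\beta^{d-1}\int_\beta^\infty\bar\psi(v)\sum_{v/(2\beta)\le|j|\le v/\beta}\frac1{|j|}\,dv\gtrsim\int_\beta^\infty\bar\psi(v)v^{d-1}dv,
\]
which is \eqref{eq:alias}.

\emph{Step 2: compact support forces a wide spectral peak.} Let $\psi$ attain its maximum $\psi_*$ at $\omega_0$. For a unit vector $v$, put $F(z):=\psi(\omega_0+zv)/\psi_*$. Then $0\le F\le1$ on $\R$, $F(0)=1$, $F'(0)=0$, and $e^{\ii rz}F(z)$ is bounded and analytic in the upper half-plane. Poisson's inequality gives
\[
\log|F(\ii y)|-ry\le\frac y\pi\int_\R\frac{\log F(u)}{u^2+y^2}\,du,\qquad y>0.
\]
Dividing by $y$ and letting $y\downarrow0$ yields $\int_\R u^{-2}\log(1/F(u))\,du\le\pi r$. Integration in polar coordinates then gives, for every $R>0$,
\begin{equation}\label{eq:peak}
\frac1{|B(\omega_0,R)|}\int_{B(\omega_0,R)}\log\frac{\psi_*}\psi\le\pi d\,rR .
\end{equation}
If $\varepsilon'\ge1/2$, then \eqref{eq:lowerint} follows from \eqref{eq:alias}. Otherwise $\psi_*\gtrsim\beta^{-d}$. By \eqref{eq:peak}, $\psi\ge\psi_*e^{-8\pi dr\beta}$ on at least half of $B(\omega_0,4\beta)$, while at most a quarter of this ball lies in $B(0,\beta)$. Hence $\varepsilon'\gtrsim e^{-8\pi dr\beta}$, and \eqref{eq:alias} again gives \eqref{eq:lowerint}.

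\emph{Step 3: prediction at a corner.} In proving \eqref{eq:lowerbdry}, we may assume that its left side is at most $h^\nu$. Then $\varepsilon\lesssim h^{\nu/2}$ by \eqref{eq:const}. For small $h$, \eqref{eq:lowerint} and \eqref{eq:alias} give
\[
r\gtrsim hL,\qquad\varepsilon'\le h^{\nu/3},\qquad\psi_*\gtrsim\beta^{-d}.
\]
Let $a:=1/(2\beta)$ and $X:=(a\Z^d\cap\Omega)\setminus\{0\}\in\mathcal X_h$, and predict at the corner $x=0$. The weights of the $j$-th forward difference along the first axis give
\[
P_\Psi(0)\le\int|1-e^{\ii a\omega_1}|^{2j}\psi(\omega)\,d\omega\le4^{-j}+4^j\varepsilon'.
\]
Choosing $4^j\asymp h^{-\nu/6}$, we get $P_\Psi(0)\lesssim h^{\nu/6}$.

The kriging error has the form $\widehat\mu_0(\omega)=W(e^{\ii a\omega_1},\dots,e^{\ii a\omega_d})$, where $W$ is a polynomial with $W(0)=1$. Let $M\ge1$ be the Euclidean norm of its coefficients. Since $\varphi\gtrsim a^{2s}$ on $[-\pi/a,\pi/a]^d$, Parseval's identity gives $E_\Psi(0)\gtrsim h^{2\nu}M^2$. It remains to bound $M$ from below.

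Let $R:=c_1L/r$, $\theta:=aR$, and $B:=B(\omega_0,R)$. For a small constant $c_1$ we have $1/L\lesssim\theta\le1/4$, and also $|B|\psi_*\gtrsim\theta^d$. By Jensen's inequality and \eqref{eq:peak},
\begin{equation}\label{eq:small}
\frac1{|B|}\int_B\log|\widehat\mu_0|^2\le\log\frac{P_\Psi(0)}{|B|\psi_*}+\pi d\,rR\le-\frac\nu6L+C\log L+\pi dc_1L\le-\frac\nu{12}L ,
\end{equation}
provided that first $c_1$ and then $h_0$ are chosen small.

\emph{Step 4: the weights must be large.} Let $\zeta$ be the point of the torus with coordinates $e^{\ii a\omega_{0,i}}$, and let $D:=\{z\in\mathbb C:|z-(1-\theta)|\le\theta/2\}$. For $z\in D$, the product Poisson kernel $\mathcal P$ of the polydisc at $z\zeta$ is $\lesssim\theta^{-d}$ on the torus and $\gtrsim\theta^{-d}$ on the image of $B$. By subharmonicity in each variable, Jensen's inequality, and \eqref{eq:small},
\[
\log|W(z\zeta)|\le\int\mathcal P\log^+|W|-\int\mathcal P\log^-|W|\le\frac12\log(1+C\theta^{-d}M^2)-c_2L
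\]
for some $c_2>0$. If $\log M\ge c_2L/2$, then \eqref{eq:lowerbdry} holds. Otherwise, for small $h$, the polynomial $G(z):=(1-z)^dW(z\zeta)$ satisfies $\log|G|\le-c_2L/4$ on $D$.

The Cauchy--Schwarz inequality gives $|W(z\zeta)|\le M(1-|z|^2)^{-d/2}$ for $|z|<1$. On the disc $|z-\frac14|<\frac34$ we have $|1-z|^2\le3(1-|z|^2)$, so $|G|\le3^{d/2}M$ there. The circle $|z-\frac14|=\frac34-\theta$ surrounds the origin and meets $D$ in an arc whose harmonic measure from the origin is $\gtrsim\theta$. Therefore
\[
0=\log|G(0)|\le\log(3^{d/2}M)-c\,\theta L .
\]
Since $\theta L\asymp hL^2/r$, this proves \eqref{eq:lowerbdry}.
\end{proof}

\begin{remark}
The kernel in Theorem \ref{thm:lower} may depend on $h$ in any way, but it must serve all designs in $\mathcal X_h$, as the taper \eqref{eq:opttaper} does. This excludes tuning to one special design. For example, a B-spline whose knots match an infinite lattice reproduces constants on that lattice with $r\asymp h$. \hfill$\square$
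\end{remark}

\subsection{Spline-enriched kernels}\label{sec:spline}

\subsubsection{Background}
The logarithms above are the price of stationarity. To remove them, we let a spline space carry the low frequencies. The construction resembles the full-scale approximation of \cite{sh} and the wavelet kernel of \cite{sy}, except that its coarse component is also sparse.

Let $\Omega=[0,1]^d$, and let $r\to0$ with $1/r$ an integer. Let $\{S_j\}_{j\in\Z^d}$ be the tensor-product B-splines of degree $m$ in each variable on the grid $r\Z^d$, normalized to sum to one. With $T_0$ as in Subsection \ref{sec:optimal}, define
\begin{equation}\label{eq:spline}
\Psi(x,y):=\Psi_0(x-y)+r^{-2d}\sum_jS_j(x)S_j(y),\qquad\Psi_0(x):=r^{2\nu}(\Phi_\kappa T_0)(x/r).
\end{equation}
This kernel has range $O(r)$. A range of smaller order than $h$ is never enough, since the predictor vanishes at any point out of range of the design.

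We use two standard properties of B-splines \cite{schumaker}. Those that are not identically zero on a cell are linearly independent on it. For $g\in H^m(\R^d)$, quasi-interpolation gives $v=\sum_jc_jS_j$ with
\begin{equation}\label{eq:quasi}
r^d\sum_jc_j^2\lesssim\|g\|_{L^2}^2,\qquad r^i\|\nabla^i(g-v)\|_{L^2}\lesssim r^m\|\nabla^mg\|_{L^2},\quad0\le i\le m.
\end{equation}

\subsubsection{Error analysis}
\begin{theorem}\label{thm:spline}
The kernel \eqref{eq:spline} is rate optimal on $\Omega$ if $r\ge C\ell$ for a sufficiently large $C$. It is asymptotically exact on $\Omega$ if $r/\ell\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $r/\ell\to\infty$. Lemma \ref{lemma:taper} at range one, followed by rescaling, shows that $\psi_0\asymp(r^{-1}+|\omega|)^{-2s}$ and that $\psi_0$ satisfies (A3) with $b=1/r$. Lemma \ref{lemma:compare}(b) gives $P_\Psi\ge P_{\Psi_0}\ge(1-o(1))P_\Phi$. Put $\psi_1:=r^{2s}(1+r|\omega|)^{-2m}$, so that
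\begin{equation}\label{eq:psi1}
\psi_1\lesssim(1+r|\omega|)^{-2(m-s)}\psi_0,\qquad\|v\|_{\Psi_1}\asymp r^{-s}\sum_{i\le m}r^i\|\nabla^iv\|_{L^2}.
\end{equation}

\emph{The reported variance.} If $\|g\|_{\Psi,\lambda}\le1$, then on $\Omega$ we can write $g=u+v$, where $\|u\|_{\Psi_0}^2+\lambda^{-1}\|g\|_X^2\le1$ and $v=\sum_jc_jS_j$ involves only B-splines that are not identically zero on $\Omega$. Take $Z$ from Lemma \ref{lemma:standard}(a) with $H=r$ and $c_0$ small. By Markov's inequality, $\sup_Q|v|\le2\max_{Z\cap Q}|v|$ on each cell $Q\subset\Omega$. Local linear independence and Lemma \ref{lemma:standard} give
\[
r^d\sum_jc_j^2\lesssim r^d\sum_{Q\subset\Omega}\sup_Q|v|^2\lesssim r^d\|g\|_Z^2+r^d\sum_Q\sup_Q|u|^2\lesssim\ell^{2s}+r^{2s}.
\]
Hence $\|v\|_{\Psi_1}\lesssim1$. For fixed $R\ge1$, the kernel $\Psi':=\Psi_0+R\Psi_1$ therefore satisfies $\|u+v\|_{\Psi',\lambda}^2\le1+C/R$. It also satisfies (A1) and (A3) with $b=1/r$ and $k=1$. By \eqref{eq:dual} and Lemma \ref{lemma:compare}(a),
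\[
P_\Psi\le(1+C/R)P_{\Psi'}\le(1+C/R+o(1))P_\Phi .
\]
Since $R$ is arbitrary, $P_\Psi/P_\Phi\to1$ uniformly on $\Omega$.

\emph{The true error.} We have $P_\Psi(x)=|\mu_x|_{\Psi_0}^2+\lambda|w|^2+r^{-2d}\sum_j\mu_x(S_j)^2$. Choose $b'$ with $rb'\to\infty$ and $b'\ell\to0$. Lemma \ref{lemma:compare}(c) gives $\int_{|\omega|\le b'}|\widehat\mu_x|^2\psi_0=o(P_\Phi(x))$. Consequently,
\[
|\mu_x|_{\Psi_1}^2=o(P_\Phi(x)),\qquad\int_{|\omega|>1/r}|\widehat\mu_x|^2\varphi+\lambda|w|^2\le(1+o(1))P_\Phi(x).
\]
The remaining part $\int_{|\omega|\le1/r}|\widehat\mu_x|^2\varphi$ of $E_\Psi(x)$ is the supremum of $\mu_x(g)^2$ over $\|g\|_\Phi\le1$ with $\widehat g$ supported in $B(0,1/r)$. Such a $g$ has $r^m\|\nabla^mg\|_{L^2}\lesssim r^s$. By \eqref{eq:quasi} and \eqref{eq:psi1}, its quasi-interpolant satisfies $\|g-v\|_{\Psi_1}\lesssim1$ and $\sum_jc_j^2\lesssim r^{-d}$. Thus
\[
\mu_x(g)^2\lesssim|\mu_x|_{\Psi_1}^2+r^{-d}\sum_j\mu_x(S_j)^2\le|\mu_x|_{\Psi_1}^2+r^dP_\Psi(x)=o(P_\Phi(x)).
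\]

If only $r\ge C\ell$, the same bounds with $R=1$ and the last statement of Lemma \ref{lemma:compare} give $P_\Psi\lesssim P_\Phi$. Since $\psi_1\lesssim\psi_0$, and $\varphi\lesssim\psi_0$ for $|\omega|>1/r$, they also give $E_\Psi\lesssim P_\Psi$.
\end{proof}

\subsection{Epistemic misspecification}\label{sec:epistemic}

\subsubsection{Background}
The preceding results already allow a wrong lengthscale. We now take $\lambda=0$ and consider the other two parameters. If the true kernel is $\sigma^2\Phi$ with $\sigma^2$ unknown, the predictor is unchanged, and the user reports $\widehat\sigma^2P_\Psi$, where $\widehat\sigma^2:=Y^TK_\Psi^{-1}Y/n$ maximizes the tapered likelihood \cite{ksn}.

For a deterministic truth that is rougher than the kernel, we follow \cite{sy} in using the band-limited interpolants of \cite{nww}. If $d/2<s_0\le s$ and $f\in H^{s_0}(\R^d)$, there is $f_q$ such that
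\begin{equation}\label{eq:nww}
f_q|_X=f|_X,\qquad\|f_q\|_{H^{s_0}}\lesssim\|f\|_{H^{s_0}},\qquad\|f_q\|_{H^s}\lesssim q^{s_0-s}\|f\|_{H^{s_0}}.
\end{equation}

\subsubsection{Error analysis}
\begin{theorem}\label{thm:epistemic}
Let $\lambda=0$.
\begin{enumerate}
\item[(a)] Suppose that Assumption \ref{assp:psi} holds and $kbh\to0$, as it does for the taper \eqref{eq:opttaper} when $r/(h\log^2(1/h))\to\infty$. If $f\sim\mathcal{GP}(0,\sigma^2\Phi)$, then $\widehat\sigma^2\to\sigma^2$ in mean square. Hence $\widehat\sigma^2P_\Psi/(\sigma^2P_\Phi)\to1$ uniformly on $\Omega$, in probability.
\item[(b)] If $\Psi$ is rate optimal on $\Omega$ and $d/2<s_0\le s$, then, for large $n$ and all $f\in H^{s_0}(\R^d)$,
\[
\|f-\I_{\Psi,X}f\|_{L^\infty(\Omega)}\lesssim h^{s_0-d/2}(h/q)^{s-s_0}\|f\|_{H^{s_0}(\R^d)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\sigma^2=1$, and choose $H$ with $H/h\to\infty$ and $kbH\to0$. Order $X$ so that its first $n_0$ points form a maximal $H$-separated subset. Since $n\gtrsim h^{-d}$, we have $n_0\lesssim H^{-d}=o(n)$. Let $E_i$ and $P_i$ be the true error and the reported variance when $f(x_i)$ is predicted from its predecessors using $\Psi$. The Cholesky factorization of $K_\Psi$ gives
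\[
\mathbb E\,\widehat\sigma^2=\frac1n\operatorname{tr}(K_\Psi^{-1}K_\Phi)=\frac1n\sum_{i=1}^n\frac{E_i}{P_i}.
\]
All these ratios are bounded by Lemma \ref{lemma:local}. For $i>n_0$, the predecessors have fill distance at most $2H$. Applying Theorem \ref{thm:main} to the worst such $i$ for each $n$ shows that $E_i/P_i\to1$ uniformly over $i>n_0$. Hence $\mathbb E\,\widehat\sigma^2\to1$. The eigenvalues of $K_\Psi^{-1}K_\Phi$ are positive and at most $\sup(\varphi/\psi)\lesssim r^{-d}=o(n)$. Therefore $\operatorname{Var}\widehat\sigma^2=2n^{-2}\operatorname{tr}\bigl((K_\Psi^{-1}K_\Phi)^2\bigr)\to0$.

(b) Write $f-\I_{\Psi,X}f=(f-f_q)+(f_q-\I_{\Psi,X}f_q)$. The first term is bounded by \eqref{eq:zeros}. The second is at most $E_\Psi^{1/2}\|f_q\|_\Phi\lesssim h^{s-d/2}\|f_q\|_{H^s}$. Now use \eqref{eq:nww} and $q\lesssim h$.
\end{proof}

\section{Conclusions and discussion}\label{sec:conclusions}
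We have determined, for three classes of kernels, how short the range can be without asymptotic loss in GP regression. Classical tapers need polynomially many entries per row, optimal stationary kernels need polylogarithmically many, and spline-enriched kernels need only a number that tends to infinity arbitrarily slowly. Several questions remain. The lower bounds concern noise-free data, and \eqref{eq:lowerbdry} uses a corner of the cube, so the exact threshold for smooth boundaries in dimension $d\ge2$ is open. We have not sought the best rate at which the two ratios approach one. Finally, our results count nonzero entries, and they do not address the conditioning of the resulting sparse systems.

\appendix
\section{Proof of Lemma \ref{lemma:standard}}\label{sec:appendix}
(a) Let $\{z_i\}$ be a maximal $(c_0H/2)$-separated subset of $\Omega$. By Assumption \ref{assp:Omega}, each set $B(z_i,c_0H/2)\cap\Omega$ contains a ball of radius $cH$. When $H\ge Ch$, that ball contains $\gtrsim(H/h)^d$ disjoint balls of radius $h$, and each of these contains a design point. For each $i$, put into $Z$ a design point of $B(z_i,c_0H/2)$ at which $|g|$ is smallest. Then $Z$ has fill distance at most $c_0H$. The balls $B(z_i,c_0H/2)$ have bounded overlap, so $\|g\|_Z^2\lesssim(h/H)^d\|g\|_X^2$.

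(b) By scaling we may take $H=1$. If $z_Q$ is the center of $Q$, then
\[
u^*(z)^2\lesssim\sum_Q(1+|z-z_Q|)^{-2d}\sup_Q|u|^2,
\]
and integration gives the first inequality. The second follows by summing over the cells the Sobolev embedding $\sup_Q|u|^2\lesssim\|u\|_{H^{s_1}(Q)}^2$, with the Sobolev--Slobodeckij norm on the right. \hfill$\square$

\end{document}
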